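\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\cA{\mathcal A}\def\cD{\mathcal D}\def\cH{\mathcal H}\def\cK{\mathcal K}
\def\RR{\mathbb R}\def\bS{\mathbb S}
\def\fg{\mathfrak g}\def\fp{\mathfrak p}\def\fv{\mathfrak v}
\def\sd{\mathsf d}\def\sk{\mathsf k}
\def\Dom{\operatorname{Dom}}

\begin{document}

\title{The Markov property on light cones\\ characterizes conformal invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}. We consider an additive, Poincar\'e covariant net of von Neumann algebras on Minkowski space of dimension $d\geq2$, with positive energy and the Bisognano--Wichmann property for wedges. Casini, Test\'e and Torroba found that, in a conformal field theory, the vacuum modular Hamiltonians of regions bounded by cuts of one light cone obey an inclusion--exclusion identity, the Markov property. We prove the converse: if the vacuum is Markov on light cones, then the net is conformally covariant and the modular group of each double cone is its conformal flow. It suffices that the modular Hamiltonians of double cones satisfy the Casini--Huerta averaging relation with equality, and this condition is also necessary. We assume neither scale invariance nor a stress-energy tensor, pointlike fields, Haag duality or a phase space condition. As a consequence, strong superadditivity of relative entropy can be saturated on light cones, for all localized excitations, only in a conformal theory.

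\tableofcontents

\section{Introduction}

In algebraic quantum field theory the restriction of the vacuum to a region is described by the modular Hamiltonian of the corresponding von Neumann algebra. This operator replaces the logarithm of a density matrix, and it controls Araki's relative entropy \cite{Ar} between a localized excitation and the vacuum. For a wedge it generates boosts \cite{BW}. For a double cone in a conformal theory it generates a conformal flow \cite{HL,BGL93}.

Casini, Test\'e and Torroba \cite{CTT1} extended these formulae, in conformal theories, to regions whose edge is an arbitrary cut of a light cone. For two cuts of the same cone they obtained
\begin{equation}\label{eq:intro}
K_1+K_2=K_{1\cup2}+K_{1\cap2},
\end{equation}
which they called the Markov property of the vacuum. It is the operator form of the saturation of strong subadditivity. It is also the new ingredient in their proof of the $a$-theorem \cite{CTT2}, which extends the entropic $c$- and $F$-theorems of Casini and Huerta \cite{CH04,CH12}. For free fields, rigorous versions were established on null planes in \cite{MTW}, and by Dappiaggi, Morinelli, Morsella and Ranallo \cite{DMMR} on future null infinity, the past light cone of timelike infinity. The latter authors compute the modular Hamiltonians of deformed cones for the conformally coupled scalar field, and show that strong superadditivity of relative entropy is saturated for coherent states.

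On a null plane, \eqref{eq:intro} is expected in every relativistic theory. On a light cone its derivations use conformal invariance, and the entropic irreversibility theorems measure its failure along a renormalization group flow. It is therefore natural to ask whether \eqref{eq:intro} can hold on light cones in a theory which is not conformal.

We prove that it cannot. Our main result, Theorem \ref{thm:main}, states that three properties of an additive net with the Bisognano--Wichmann property are equivalent in every dimension $d\ge2$. The first is conformal covariance. The second is the Markov property, for some choice of standard subspaces attached to the cuts. The third involves double cones only: the average of the modular Hamiltonians of a family of boosted spheres on a light cone equals the corresponding average over concentric spheres. This is the operator version, with equality, of the inequality behind the $c$-, $F$- and $a$-theorems. Thus a linear relation among modular Hamiltonians, which does not mention their action on observables, produces the dilations and the special conformal transformations. In particular \eqref{eq:intro} fails in every theory with a massive particle, and scale invariance alone does not restore it.

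The earlier modular criteria for conformal covariance known to us start from a geometric action. In \cite{BGL95} it is assumed for the modular groups of all double cones, in \cite{GLW} for half-lines, and in \cite{MT} for wedges and light cones in a dilation covariant two-dimensional net, together with a further condition. The idea that linear relations among entanglement Hamiltonians should characterize fixed points was put forward as a conjecture by Lin and McGreevy \cite{LM}, in a setting without assumed symmetries; see also \cite{RLLM}. That modular Hamiltonians of balls obey wave equations in a conformal theory was observed in \cite{Czech,dB}. The sorting argument which we use in Section \ref{sec:markov} is due to Casini and Huerta \cite{CH12}, and has been formalized on the lattice of cuts by Rashkov \cite{Ras}. Finally, the quantity $\kappa$ of Lemma \ref{lem:plane} corresponds to the second transverse moment of the energy flux through a null plane. That moment is central to the recent work on scale versus conformal invariance reviewed in \cite{Nak}, which assumes a dilation symmetry and a stress-energy tensor.

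The paper is organized as follows. Section \ref{sec:prel} collects the facts on standard subspaces, conformal geometry and local vectors which we need. Section \ref{sec:markov} defines the Markov property and the mean value identity, and proves the two easier implications. In Section \ref{sec:linear} we send one tip of a double cone to null infinity. There the Bisognano--Wichmann property determines the modular Hamiltonian up to one unknown function. Matching future and past null infinity forces this function to be a polynomial, and the modular Hamiltonians turn out to depend linearly on conformal Killing fields. In Section \ref{sec:conf} we show that they generate flows with finite propagation speed, that these flows act geometrically, and that they integrate to a representation of the conformal group. We close with an outlook.

\section{Preliminaries}\label{sec:prel}

\subsection{Standard subspaces}

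A closed real subspace $H$ of a complex Hilbert space $\cH$ is standard if $H+iH$ is dense and $H\cap iH=\{0\}$. Its Tomita operator $S_H(\xi+i\eta)=\xi-i\eta$ has polar decomposition $J_H\Delta_H^{1/2}$, and $\Delta_H^{it}H=H$. We call $K_H=-\log\Delta_H$ the modular Hamiltonian; the sign is opposite to that of \cite{DMMR}. We use the following form of the theorems of Borchers and Wiesbrock \cite{Bo,Wi,AZ}, for which see \cite{Lo08,BGL02}.

\begin{theorem}\label{thm:hsmi}
Let $H_0$ be standard and fix a choice of sign.

\noindent(i) If $H_1\subset H_0$ is standard and $\Delta_0^{\mp it}H_1\subset H_1$ for $t\ge0$, then $H_1=e^{\pm iA}H_0$ for a self-adjoint $A\ge0$ satisfying
\begin{equation}\label{eq:borchers}
\Delta_0^{it}A\Delta_0^{-it}=e^{\mp2\pi t}A,\qquad J_0AJ_0=A.
\end{equation}
(ii) If a self-adjoint $A\ge0$ satisfies \eqref{eq:borchers}, then $e^{\pm isA}H_0\subset H_0$ for $s\ge0$.
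\end{theorem}

In both cases the modular data of $H_s=e^{\pm isA}H_0$ satisfy
\begin{equation}\label{eq:Ks}
\Delta_s^{it}=e^{\pm is(1-e^{\mp2\pi t})A}\Delta_0^{it},\qquad K_s=K_0-2\pi sA\quad\text{on }\Dom K_0\cap\Dom A,
\end{equation}
and this domain is dense. The next two lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:std}
Let $H_1\subset H$ be standard and let $\zeta\in(H_1+iH_1)\cap\Dom K_H$.

\noindent(a) Then $\zeta\in\Dom K_1$ and, with a universal constant $C$,
\[
\|K_1\zeta\|\le C\big(\|\zeta\|+\|S_1\zeta\|+\|K_H\zeta\|\big),\qquad
-\|S_1\zeta\|^2\le\langle\zeta,K_1\zeta\rangle\le\langle\zeta,K_H\zeta\rangle .
\]
If $\zeta\in H_1$, then $iK_1\zeta\in H_1$.

\noindent(b) If $H_1\subset H_2\subset\dots$ have dense union in $H$, then $\langle\zeta,K_n\zeta\rangle\to\langle\zeta,K_H\zeta\rangle$.

\noindent(c) If $(H_s)_{s\geq0}$ is a decreasing family with $H_0=H$ and $\Delta_0^{it}H_1=H_{\exp(\mp2\pi t)}$ for all $t$, then $s\mapsto K_s\zeta$ is affine on $[0,1]$.
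\end{lemma}

\begin{lemma}\label{lem:alg}
Let $\mathcal N\subset\mathcal M$ be von Neumann algebras and let $\Omega$ be separating for $\mathcal M$. If $a\in\mathcal M$ is self-adjoint and $a\Omega\in\overline{\mathcal N_{\rm sa}\Omega}$, then $a\in\mathcal N$.
\end{lemma}

\subsection{Regions and conformal Killing fields}

Minkowski space $\RR^d$, $d\ge2$, has signature $(+,-,\dots,-)$ and standard basis $e_0,\dots,e_{d-1}$. The open light cones with vertex $x$ are $V_\pm(x)$, and $V_+=V_+(0)$. A double cone $D(x,y)=V_+(x)\cap V_-(y)$ has axis parallel to $y-x$. The double cones with axis parallel to $e_0$ are the open balls $B(x,R)$ of the norm $|p|=|p^0|+|\vec p\,|$. We write $O\Subset O'$ if $\overline O$ is a compact subset of $O'$, and $d\omega$ for the invariant probability measure on $\bS^{d-2}$.

The conformal Lie algebra $\fg\simeq\mathfrak{so}(d,2)$ is the direct sum of the Poincar\'e algebra $\fp$ and the span of the vector fields
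\[
\sd(p)=p,\qquad \sk_a(p)=\pi\big(p^2a-2(p\cdot a)p\big),\quad a\in\RR^d .
\]
We give it the bracket of the corresponding simply connected group $\mathbf G$. The inversion $\iota_x(p)=2(p-x)/(p-x)^2$ maps $V_+(x)$ onto $V_+$. For $a\in\overline{V_+}$ we set
\begin{equation}\label{eq:Dxa}
D_x(a)=\iota_x^{-1}(a+V_+),\qquad X_{D_x(a)}(p)=2\pi(p-x)+\sk_a(p-x).
\end{equation}
In the coordinate $\iota_x$, the flow of $X_{D_x(a)}$ is the dilation by $e^{-2\pi t}$ about $a$. If $a$ is timelike, $D_x(a)=D(x,x+2a/a^2)$. If $a=\ell/h$ with $\ell=(1,\omega)$ lightlike, $D_x(a)$ is the \emph{parabolic region} $V_+(x)\cap\{\ell\cdot(p-x)<h\}$. A direct computation gives
\begin{equation}\label{eq:XB}
X_{B(x,R)}(p)=\pi Re_0+R^{-1}\sk_{e_0}(p-x)\equiv R^{-1}\big(\sk_{e_0}+2\pi x^0\sd\big)(p)\mod\fp .
\end{equation}
For a wedge $W$, let $X_W$ be $2\pi$ times the boost field which preserves $W$ and is future directed there. As $R\to\infty$,
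\begin{equation}\label{eq:exhaust}
B\big((t,(R-\rho)\omega),R\big)\uparrow W=\{\omega\cdot\vec p+\rho>|p^0-t|\},
\end{equation}
and the fields \eqref{eq:XB} converge to $X_W$.

\subsection{Nets and local vectors}

Throughout, $O\mapsto\cA(O)$ is a net of von Neumann algebras on $\cH$, indexed by the open subsets of $\RR^d$, with the following properties.
\begin{enumerate}
\item \emph{Additivity and locality:} $\cA(\bigcup_jO_j)=\bigvee_j\cA(O_j)$, and algebras of spacelike separated regions commute.
\item \emph{Covariance:} a strongly continuous unitary representation $U$ of the connected Poincar\'e group, with positive energy, acts covariantly on $\cA$. It fixes a unit vector $\Omega$ which is cyclic for $\cA(\RR^d)$. We write $U(\exp tX)=e^{itP(X)}$ and $P_0=P(e_0)$.
\item \emph{Bisognano--Wichmann property:} $K_W=P(X_W)$ for every wedge $W$.
\end{enumerate}
Here $H(O)=\overline{\cA(O)_{\rm sa}\Omega}$, and $K_O$, $\Delta_O$ are its modular data. By the Reeh--Schlieder theorem, $H(O)$ is standard whenever $O$ is nonempty and contained in a wedge.

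\begin{definition}\label{def:conf}
The net is \emph{conformal} if $U$ extends to a strongly continuous unitary representation of $\mathbf G$ such that:

\noindent(i) $U(g)\cA(O)U(g)^*=\cA(gO)$ whenever $g$ is joined to the identity by a path along which no point of $O$ leaves $\RR^d$;

\noindent(ii) $\Delta_D^{-it}=U(\exp tX_D)$ for every double cone $D$.
\end{definition}

Property (ii) is the usual consequence of (i), see \cite{BGL93}. For a double cone $O$, let $\cD(O)$ be the real space of vectors in $H(O)$ which lie in the domain of every power of $P_0$. It is dense in $H(O)$, and it transforms covariantly under $U$. We put $\cD_{\mathbb C}(O)=\cD(O)+i\cD(O)$, which is dense in $\cH$, and $\cD=\bigcup_O\cD_{\mathbb C}(O)$. The next lemma rests on a comparison with two opposite wedges, as in Longo's Bekenstein bound \cite{Lo25}.

\begin{lemma}\label{lem:energy}
The space $\cD$ lies in the domain of $P(X)$ for every $X\in\fp$. Let $O\subset D\subset B=B(x,R)$ be double cones with $O\Subset B$, and put $N=1+RP_0$. Then $\cD(O)\subset\Dom K_D$ and, with a universal constant $C$,
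\begin{equation}\label{eq:energy}
|\langle\eta,K_D\xi\rangle|\le C\|N^{1/2}\eta\|\,\|N^{1/2}\xi\|,\qquad\|K_D\xi\|\le C\|N^{3/2}\xi\|
\end{equation}
for all $\xi,\eta\in\cD(O)$.
\end{lemma}

\begin{proof}
The wedges $W_\pm=\{R\pm(p^1-x^1)>|p^0-x^0|\}$ contain $B$, and their modular Hamiltonians satisfy $K_++K_-=4\pi RP_0$. Let $\xi,\eta\in H(B)$ lie in the domains of $K_\pm$ and $P_0$, and let $\zeta=\xi+z\eta$ with $z^4=1$. By Lemma \ref{lem:std}(a),
\[
-\|S_B\zeta\|^2\le\langle\zeta,K_+\zeta\rangle\le4\pi R\langle\zeta,P_0\zeta\rangle+\|S_B\zeta\|^2 .
\]
The same bounds hold for $K_D$ if $\xi,\eta\in H(D)$. Polarization and a rescaling of $\xi$ and $\eta$ give the first inequality in \eqref{eq:energy}, for $K_+$ and for $K_D$, on such vectors.

Now let $\xi\in H(O')$, $O'\Subset B$, be a smooth vector for $U$. Then $\eta=iK_+\xi$ and $iP_0\xi$ are smooth vectors in $H(B)$, and
\[
\|N^{1/2}\eta\|^2=\langle\eta,iK_+N\xi\rangle+\langle\eta,i[N,K_+]\xi\rangle\le C\|N^{1/2}\eta\|\,\|N^{3/2}\xi\|,
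\]
because $i[N,K_+]=\pm2\pi RP(e_1)$ and $|P(e_1)|\le P_0$. Hence $\|K_+\xi\|\le C\|N^{3/2}\xi\|$. Smearing over the Poincar\'e group approximates any $\xi\in\cD(O)$ by such vectors in the norm $\|N^{3/2}\cdot\|$. So the last bound holds on $\cD(O)$, and likewise for $K_-$. Lemma \ref{lem:std}(a) and the first paragraph now give \eqref{eq:energy}. By covariance, $\cD$ lies in the domains of all boost and translation generators, and these span $\fp$.
\end{proof}

Consequently $\cD_{\mathbb C}(O)$ lies in the domain of the modular Hamiltonian of every standard subspace between $H(O)$ and a wedge subspace. For $\zeta\in\cD_{\mathbb C}(O)$ and a region $\mathcal R\supset O$ contained in a wedge, we write
\[
F_\zeta(\mathcal R)=\langle\zeta,K_{\mathcal R}\zeta\rangle .
\]
By Lemma \ref{lem:std}, $F_\zeta$ is increasing and continuous along increasing unions. In particular it is a lower semicontinuous, hence Borel, function of the double cone $D\Supset O$.

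\section{The Markov property on light cones}\label{sec:markov}

A continuous function $f:\bS^{d-2}\to(0,\infty)$ defines the cut $\{x+(1,n)/f(n)\}$ of the future light cone of $x$. The round cut given by $f_a(n)=a\cdot(1,n)$, $a\in V_+$, is the edge of $D_x(a)$. We state the definitions and proofs of this section for future cones. Those for past cones are obtained by time reflection.

\begin{definition}\label{def:markov}
A \emph{system of cuts} at $x$ is a family of closed real subspaces $H_x(f)$, decreasing in $f$, with $H_x(f_a)=H(D_x(a))$. These subspaces are automatically standard, and we denote their modular Hamiltonians by $K_f$. The system is \emph{Markov} if
\begin{equation}\label{eq:markov}
\big(K_{f_1}+K_{f_2}-K_{\max(f_1,f_2)}-K_{\min(f_1,f_2)}\big)\xi=0
\end{equation}
whenever $f_1,f_2\le s$, $O\Subset D_x(se_0)$ and $\xi\in\cD(O)$. The vacuum is \emph{Markov on light cones} if every future and every past light cone carries a Markov system of cuts.
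\end{definition}

\begin{remark}
The basic example of a system of cuts assigns to $f$ the subspace $H(D_f)$, where $D_f$ is the causally complete region bounded by the cut. Any other choice of algebras for the non-round cuts is allowed, and no covariance is required of it. Moreover, \eqref{eq:markov} is tested only on vectors localized away from the edges.
\end{remark}

\begin{definition}\label{def:mean}
The net satisfies the \emph{mean value identity} if
\begin{equation}\label{eq:mean}
\int F_\zeta\big(D_x(t,r\omega)\big)\,d\omega=\int F_\zeta\big(D_x((t-r\,\omega\cdot n)e_0)\big)\,d\omega
\end{equation}
whenever $0<r<t$, $O\Subset D_x((t+r)e_0)$ and $\zeta\in\cD_{\mathbb C}(O)$, and if the same holds for past cones. Here $n$ is any fixed unit vector.
\end{definition}

The left side averages over boosted spheres of radius $(t^2-r^2)^{-1/2}$. The right side averages over the concentric spheres between the radii $(t\pm r)^{-1}$. These are the two sides of the Casini--Huerta inequality \cite{CH12,CTT2}.

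\begin{proposition}\label{prop:MtoMV}
If the vacuum is Markov on light cones, the mean value identity holds.
\end{proposition}

\begin{proof}
The function $\phi(f)=\langle\zeta,K_f\zeta\rangle$ is decreasing. Applying \eqref{eq:markov} along a sorting network, we get $\sum_i\phi(f_i)=\sum_j\phi(f_{(j)})$, where $f_{(1)}\le\dots\le f_{(m)}$ is the pointwise increasing rearrangement of $f_1,\dots,f_m$. For $d=2$ the sphere has two points, and the case $m=2$ is \eqref{eq:mean}.

For $d\ge3$, divide the sphere into $m$ cells of equal measure and diameter at most $\varepsilon$. Pick a point $\omega_i$ in each cell and let $f_i(n)=t-r\,\omega_i\cdot n$. The distribution of $t-r\,\omega\cdot n$ under $d\omega$ does not depend on $n$; let $q$ be its quantile function. Replacing $\omega$ by the chosen point of its cell changes this variable, and hence its quantiles, by at most $r\varepsilon$. Thus $|f_{(j)}(n)-q(\sigma)|\le r\varepsilon$ for all $n$ and all $\sigma\in(\frac{j-1}m,\frac jm)$. For small $\varepsilon$ it follows that
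\[
\int_0^1\phi\big(q(\sigma)+r\varepsilon\big)\,d\sigma\le\frac1m\sum_i\phi(f_i)\le\int_0^1\phi\big(q(\sigma)-r\varepsilon\big)\,d\sigma .
\]
Averaging each $\omega_i$ over its cell turns the middle term into the left side of \eqref{eq:mean}. On constants, $\phi$ is monotone and so has countably many discontinuities, while the distribution has no atoms. Both outer terms therefore tend to the right side of \eqref{eq:mean} as $\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{prop:CtoM}
If the net is conformal, the vacuum is Markov on light cones.
\end{proposition}

\begin{proof}
Let $V(b)$ represent the special conformal transformation which acts as the translation by $b$ in the coordinate $\iota_x$, and let $H_0=H(V_+(x))$. For $b\in V_+$ we have $V(b)H_0=H(D_x(b))$. Hence $H_0$ is standard, and $\Delta_0^{-it}$ represents the dilation by $e^{2\pi t}$ about $x$. Theorem \ref{thm:hsmi}(i), with the lower sign, applies to $H(D_x(b))\subset H_0$. Comparing with \eqref{eq:Ks}, we find $V(b)=e^{-ib\cdot\cK}$, where the commuting operators $\cK^\mu$ satisfy \eqref{eq:borchers} and have joint spectrum in $\overline{V_+}$.

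For $k\in\overline{V_+}$ write $\vec k=|\vec k|n$, with a fixed $n$ if $\vec k=0$, and set
\[
\widehat f(k)=\tfrac12(k^0+|\vec k|)f(n)+\tfrac12(k^0-|\vec k|)f(-n).
\]
This is positive and linear in $f$, homogeneous of degree one in $k$, and $\widehat{f_a}(k)=a\cdot k$. For $f\geq0$ the operator $\widehat f(\cK)\ge0$ satisfies \eqref{eq:borchers}. By Theorem \ref{thm:hsmi}(ii), the subspaces $H_x(f)=e^{-i\widehat f(\cK)}H_0$ form a system of cuts. By \eqref{eq:Ks}, $K_f=K_0-2\pi\widehat f(\cK)$ on the dense domain $\Dom K_0\cap\Dom\cK^0$. The symmetric operator in \eqref{eq:markov} vanishes on this domain, and hence on $\xi$.
\end{proof}

\section{Modular Hamiltonians of double cones}\label{sec:linear}

In this section we assume the mean value identity. We fix $O=B(0,T)$ and $\zeta\in\cD_{\mathbb C}(O)$, write $F=F_\zeta$, and let constants depend on these data. Choose a real linear functional $\lambda$ on $\fg$ with $\lambda(X)=\langle\zeta,P(X)\zeta\rangle$ for $X\in\fp$. For a double cone, parabolic region or wedge $\mathcal R\Supset O$, put
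\[
G(\mathcal R)=F(\mathcal R)-\lambda(X_{\mathcal R}).
\]
Then $G$ vanishes on wedges. Since $X_{D_x(a)}$ is affine in $a$, the function $G$ also satisfies \eqref{eq:mean}. We shall show that $\lambda$ can be chosen so that $G$ vanishes on all $B(x,R)\Supset O$.

\subsection{Null planes}

The first step uses only the Bisognano--Wichmann property. It is the case of parabolic cuts of the linear dependence on null plane cuts found in \cite{CTT1}.

\begin{lemma}\label{lem:plane}
There is a Borel function $\kappa$ on $\bS^{d-2}\times(T,\infty)$, with $|\kappa(\omega,c)|\le Cc^2$, such that for $\ell=(1,\omega)$ and every $x$ with $O\Subset V_+(x)$,
\begin{equation}\label{eq:plane}
G\big(V_+(x)\cap\{\ell\cdot p<c\}\big)=-\frac{\kappa(\omega,c)}{c-\ell\cdot x}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u=\ell\cdot p-c$ and $v=p^0+\omega\cdot\vec p$, and let $p_\perp$ be the transverse part of $p$. On the half-space $u<0$ use the coordinates
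\[
\theta(p)=(s,b,w)=\big(-1/u,\ 2p_\perp/u,\ v-|p_\perp|^2/u\big).
\]
The quadratic form $\mathsf q(\theta)=sw-|b|^2/4$ satisfies $\mathsf q(\theta(p)-\theta(x))=s(p)s(x)(p-x)^2$. Let $\mathcal C=\{s>0,\ \mathsf q>0\}$, and for $\theta$ with $s\geq0$ let $Q_\theta=\{p:\theta(p)\in\theta+\mathcal C\}$. Then $Q_{\theta(x)}$ is the parabolic region in \eqref{eq:plane}, while $Q_\theta$ is a wedge if $s=0$. In both cases the flow of $X_{Q_\theta}$ is the dilation by $e^{2\pi t}$ about $\theta$. In particular $X_{Q_\theta}$ is affine in $\theta$.

Suppose that $s(\theta_0)=0$, $\theta_1-\theta_0\in\mathcal C$ and $O\Subset Q_{\theta_1}$. By the Bisognano--Wichmann property, Lemma \ref{lem:std}(c) applies to the subspaces $H(Q_{\theta_0+\sigma(\theta_1-\theta_0)})$, $\sigma\geq0$. So $G(Q_\theta)$ is affine on the segment $[\theta_0,\theta_1]$. It vanishes at $\theta_0$, and therefore $G(Q_\theta)/s$ is constant on $(\theta_0,\theta_1]$.

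Given two parabolic regions $Q_{\theta_1},Q_{\theta_2}\Supset O$, choose $\theta$ with $s>0$ small and $w$ very negative, so that $\theta_1-\theta,\theta_2-\theta\in\mathcal C$. The lines from $\theta_1$ and $\theta_2$ through $\theta$ meet $\{s=0\}$, so $G/s$ has the same value at $\theta_1$, $\theta$ and $\theta_2$. This proves \eqref{eq:plane}.

Take $x=-2Te_0$. The parabolic region is an increasing union of double cones, which gives measurability. It lies between $O$ and the wedge $\{u<0,\ v>-2T\}$, on which $|F|\le Cc$. Hence $|\kappa|\le Cc^2$.
\end{proof}

For $\tau>T+|\vec x|$ define
\begin{equation}\label{eq:kplus}
k_+(\tau,\vec x)=\int\kappa(\omega,\tau-\omega\cdot\vec x)\,d\omega .
\end{equation}
As a superposition of plane waves, $k_+$ is a distributional solution of the wave equation in this domain, and $|k_+|\le C\tau^2$. The time-reflected argument defines in the same way a locally bounded function $k_-(\tau',\vec x)$ for $\tau'<-T-|\vec x|$.

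\subsection{Timelike lines}

Fix $\vec x$, suppress it from the notation, and let $T'=T+|\vec x|$. For $t_1<-T'$ and $t_2>T'$ put
\[
g(t_1,t_2)=G\big(D((t_1,\vec x),(t_2,\vec x))\big).
\]
The double cone lies between $O$ and a tangent wedge. Together with \eqref{eq:XB}, this gives
\begin{equation}\label{eq:growth}
|g(t_1,t_2)|\le C(t_2-t_1).
\end{equation}
For fixed $t_1$, the function $g$ is the sum of an increasing, left continuous function of $t_2$, which is bounded below, and an affine function of $1/(t_2-t_1)$. We denote its limit by $g(t_1,\infty)$. The analogous statements hold for fixed $t_2$.

Let $\mu$ be the distribution of $\beta=(1-\omega\cdot n)/2$. With $\nu=(d-2)/2$,
\[
d\mu=c_\nu\big(\beta(1-\beta)\big)^{\nu-1}d\beta\quad(d\ge3),\qquad\mu=\tfrac12(\delta_0+\delta_1)\quad(d=2).
\]

\begin{lemma}\label{lem:abel}
For $t_1,\tau'<-T'$ and $t_2,\tau>T'$ we have, with absolutely convergent integrals,
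\begin{align}
\int g\Big(t_1,\,t_1+\frac{\tau-t_1}\beta\Big)\,d\mu(\beta)&=-\frac{k_+(\tau)}{\tau-t_1},\label{eq:I}\\
\int g\Big(t_2-\frac{t_2-\tau'}\beta,\,t_2\Big)\,d\mu(\beta)&=-\frac{k_-(\tau')}{t_2-\tau'}.\label{eq:II}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{eq:mean} with $x=(t_1,\vec x)$, $r=1/(\tau-t_1)$ and $t=r+\varepsilon$, and let $\varepsilon\downarrow0$. The double cones on the left increase to the parabolic regions with $c=\tau-\omega\cdot\vec x$. Those on the right increase to the double cones in \eqref{eq:I}. Monotone convergence for $F$ and Lemma \ref{lem:plane} give \eqref{eq:I}. The past cone gives \eqref{eq:II}.
\end{proof}

Each of these equations determines $g$ from a function of one variable. Their compatibility is a strong constraint.

\begin{lemma}\label{lem:poly}
For every $\vec x$, the function $k_+(\cdot,\vec x)$ is a polynomial of degree at most two.
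\end{lemma}

\begin{proof}
We first show that, in the sense of distributions,
\begin{equation}\label{eq:match}
\partial_\tau^{d}\partial_{\tau'}^{d}\,\frac{k_+(\tau)-k_-(\tau')}{\tau-\tau'}=0 .
\end{equation}
For $d=2$, subtracting \eqref{eq:II} from \eqref{eq:I} at $(t_1,t_2)=(\tau',\tau)$ shows that the quotient equals $\frac12(g(-\infty,\tau)-g(\tau',\infty))$.

For $d\ge3$, put $\Phi=c_\nu(t_2-t_1)^{-2\nu}g$. It is bounded by \eqref{eq:growth}, as $\nu\geq\frac12$. A change of variables turns \eqref{eq:I} and \eqref{eq:II} into
\begin{align*}
\int_\tau^\infty(t_2-\tau)^{\nu-1}\Phi(t_1,t_2)\,dt_2&=-k_+(\tau)\,(\tau-t_1)^{-1-\nu},\\
\int_{-\infty}^{\tau'}(\tau'-t_1)^{\nu-1}\Phi(t_1,t_2)\,dt_1&=-k_-(\tau')\,(t_2-\tau')^{-1-\nu}.
\end{align*}
Let $\varphi$ and $\psi$ be $d$-th derivatives of test functions on $(T',\infty)$ and $(-\infty,-T')$, respectively. Because of their vanishing moments, the functions
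\[
\widetilde\varphi(t_2)=\int_{\tau<t_2}(t_2-\tau)^{\nu-1}\varphi(\tau)\,d\tau,\qquad
\widetilde\psi(t_1)=\int_{\tau'>t_1}(\tau'-t_1)^{\nu-1}\psi(\tau')\,d\tau'
\]
decay like $|t|^{\nu-1-d}$ and are integrable. So $\iint\widetilde\psi\,\widetilde\varphi\,\Phi$ converges absolutely. Integrate first in $t_2$, and use $\int_0^\infty s^{\nu-1}(s+h)^{-1-\nu}ds=1/(\nu h)$. The result is
\[
-\frac1\nu\iint\varphi(\tau)\psi(\tau')\,\frac{k_+(\tau)}{\tau-\tau'}\,d\tau\,d\tau' .
\]
Integrating first in $t_1$ gives the same expression with $k_-(\tau')$ in place of $k_+(\tau)$. This proves \eqref{eq:match}.

By \eqref{eq:match} there are distributions $a_j$, $b_j$ with
\[
k_+(\tau)-k_-(\tau')=(\tau-\tau')\sum_{j<d}\big(\tau^ja_j(\tau')+\tau'^{\,j}b_j(\tau)\big).
\]
Apply $\partial_\tau^{d+1}$ and compare powers of $\tau'$. This yields
\[
b_{d-1}^{(d+1)}=0,\qquad b_{j-1}^{(d+1)}=(\tau b_j)^{(d+1)},\qquad k_+^{(d+1)}=(\tau b_0)^{(d+1)}.
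\]
Hence all $b_j$, and then $k_+$, are polynomials as distributions. By \eqref{eq:I} and monotone convergence, $k_+$ is left continuous, so it is a polynomial everywhere. The bound $|k_+|\le C\tau^2$ limits its degree.
\end{proof}

We write $k(\tau,\vec x)=\sum_{j\le2}k_j(\vec x)\tau^j$ for this polynomial, now defined for all $\tau$.

\begin{lemma}\label{lem:solve}
If $B((t,\vec x),R)\Supset O$, then
\begin{equation}\label{eq:solve}
G\big(B((t,\vec x),R)\big)=-\frac{k(t,\vec x)}R+\gamma R .
\end{equation}
Here $\gamma=k_2/(d-3)$ for $d\ge5$, while $\gamma=k_2=0$ for $d\le4$.
\end{lemma}

\begin{proof}
Fix $t_1$ and put $y(\sigma)=g(t_1,t_1+1/\sigma)+2k(t_1)\sigma+k'(t_1)$ for $0<\sigma<1/(T'-t_1)$. Since $\mu$ has mean $\frac12$, equation \eqref{eq:I} becomes
\[
\int y(\beta\sigma)\,d\mu(\beta)=-k_2/\sigma .
\]
For $d=2$, $y$ has a finite limit at $0$, so $k_2=0$ and then $y=0$. For $d\ge3$ the equation reads
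\[
c_\nu\int_0^\sigma(\sigma-s)^{\nu-1}s^{\nu-1}y(s)\,ds=-k_2\,\sigma^{2\nu-2},
\]
with $s^{\nu-1}y(s)$ integrable near $0$. For $d=3$ the left side is integrable near $0$, and for $d=4$ it tends to $0$. In both cases $k_2=0$. The Abel integral is injective on integrable functions, and $y$ is continuous from one side. Hence $y=0$ for $d=3,4$, and $y=-k_2/(m\sigma)$ for $d\ge5$, where $m=\int\beta^{-1}d\mu=2(d-3)/(d-4)$. Setting $t_1=t-R$ and $1/\sigma=2R$ gives \eqref{eq:solve}.
\end{proof}

\subsection{Linearity in the Killing field}

\begin{proposition}\label{prop:linear}
Assume the mean value identity. Let $O$ be any double cone, let $\zeta\in\cD_{\mathbb C}(O)$, and let $e\in V_+$ be a unit vector. There is a unique linear functional $\lambda_e$ on $\fp\oplus\RR\sd\oplus\RR\sk_e$ which equals $\langle\zeta,P(\cdot)\zeta\rangle$ on $\fp$ and satisfies
\[
\langle\zeta,K_D\zeta\rangle=\lambda_e(X_D)
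\]
for all double cones $D\Supset O$ with axis parallel to $e$.
\end{proposition}

\begin{proof}
First let $O=B(0,T)$ and $e=e_0$. Interpolation at $\tau=2T',3T',4T'$ shows that the $k_j$ are Borel, with $|k_j(\vec x)|\le C(1+|\vec x|)^{2-j}$. The wave equation for \eqref{eq:kplus} gives $\nabla^2k_2=\nabla^2k_1=0$ and $\nabla^2k_0=2k_2$. By Liouville's theorem, for almost every $\vec x$,
\[
k(t,\vec x)=k_2t^2+\alpha_1t+\alpha_0+(t\,\vec b+\vec b\,')\cdot\vec x+q(\vec x),
\]
with constant coefficients and a quadratic form $q$. With this expression for $k$, the right side of \eqref{eq:solve} is continuous in the double cone. Since $F$ is monotone, \eqref{eq:solve} then holds for all $\vec x$.

Along the exhaustion \eqref{eq:exhaust}, with $\rho>T+|t|$, the function $G$ tends to $G(W)=0$. Hence
\[
k(t,(R-\rho)\omega)-\gamma R^2=o(R).
\]
The terms of order $R^2$ give $q(\omega)=\gamma$. Those of order $R$ give $(t\vec b+\vec b\,')\cdot\omega=2\gamma\rho$. As $t$, $\omega$ and $\rho$ vary, we obtain $\gamma=0$, $q=0$, $\vec b=\vec b\,'=0$ and $k_2=0$. Thus
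\[
G\big(B((t,\vec x),R)\big)=-(\alpha_1t+\alpha_0)/R .
\]
By \eqref{eq:XB}, changing the values of $\lambda$ on $\sd$ and $\sk_{e_0}$ makes this vanish. The same equation shows that any nonempty open family of balls determines these two values, which gives uniqueness.

For a general $O$ and $B(x,R)\Supset O$, use a smaller concentric ball containing $O$, together with translation covariance and uniqueness. Lorentz covariance gives the statement for all $e$.
\end{proof}

\section{Conformal covariance}\label{sec:conf}

We continue to assume the mean value identity. The functionals $\lambda_e$ for different $e$ are not yet known to be compatible, so we shall go through the next construction twice.

\subsection{Local generators}\label{sec:gen}

Let $\mathfrak D$ be either the class of all balls $B(x,R)$ or the class of all double cones, and let $\fv$ be the span of the fields $X_D$, $D\in\mathfrak D$. In the second case $\fv=\fg$. By analyticity, any nonempty open subfamily of $\mathfrak D$ spans $\fv$. The space $\fv$ is invariant under translations and dilations. Differentiating \eqref{eq:XB} twice shows that it contains the constant fields.

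Assume the following: for each $O$ and each $\zeta\in\cD_{\mathbb C}(O)$, there is a linear functional extending $\langle\zeta,P(\cdot)\zeta\rangle$ whose value at $X_D$ is $F_\zeta(D)$ for all $D\in\mathfrak D$ with $D\Supset O$. For the class of balls this is Proposition \ref{prop:linear}. For the class of all double cones it will be Lemma \ref{lem:all}.

If $X=\sum_jc_jX_{D_j}$ with $D_j\in\mathfrak D$ and $D_j\Supset O$, we define
\[
L(X)\zeta=\sum_jc_jK_{D_j}\zeta,\qquad\zeta\in\cD_{\mathbb C}(O).
\]
By polarization and the density of $\cD_{\mathbb C}(O)$, this does not depend on the decomposition. So $L$ is a linear map from $\fv$ to symmetric operators on $\cD$, and it agrees with $P$ on $\fv\cap\fp$.

We have $U(x)L(X)U(x)^*=L(X(\cdot-x))$. With the second bound in \eqref{eq:energy}, this shows that $L(X)\zeta$ is smooth under time translations. Choosing the $D_j$ between two concentric balls and using Lemma \ref{lem:std}(a), we obtain
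\begin{equation}\label{eq:local}
iL(X)\,\cD(B(x,\rho))\subset\cD(B(x,\rho'))\qquad\text{for all }\rho'>\rho .
\end{equation}
In particular $\cD$ is invariant under $L(X)$.

Let $|X|_{x,r}$ be the largest modulus of the coefficients of the polynomial $p\mapsto X(x+rp)/r$, and let $\|\xi\|_*=\|(1+rP_0)^{1/2}\xi\|$. The next lemma provides a substitute for Nelson's analytic vectors \cite{Ne}. It uses the analytic cutoffs familiar from microlocal analysis \cite[Sect.~8.4]{Ho}.

\begin{lemma}\label{lem:words}
Let $0<\delta\le\frac12$ and $\xi\in\cD(B(x,r))$. There are vectors $\xi_n\to\xi$ such that, for $k\le2n$ and $X_1,\dots,X_k\in\fv$, the vector $iL(X_1)\cdots iL(X_k)\xi_n$ belongs to $\cD(B(x,(1+2\delta)r))$ and has norm at most
\begin{equation}\label{eq:words}
(Cn/\delta)^k\,|X_1|_{x,r}\cdots|X_k|_{x,r}\,\|\xi\|_* .
\end{equation}
The constant $C$ depends only on $d$.
\end{lemma}

\begin{proof}
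Write $|X|=|X|_{x,r}$. Fix a basis of $\fv$ consisting of fields $X_{D_j}$ with $B(0,3)\Subset D_j\subset B(0,4)$, and transport it by $p\mapsto x+rp$. Lemma \ref{lem:energy} gives
\begin{equation}\label{eq:form}
|\langle\eta,L(X)\eta'\rangle|\le C|X|\,\|\eta\|_*\|\eta'\|_*,\qquad\eta,\eta'\in\cD(B(x,3r)).
\end{equation}
Put $\Theta=irP_0$. Then $[\Theta,L(X)]=L(X')$, where $X'=-r\partial_0X$ satisfies $|X'|\le C|X|$ and $X'''=0$.

Let $\eta\in\cD(B(x,2r))$. By \eqref{eq:local}, the vectors $\eta_1=iL(X)\eta$ and $\Theta\eta$ lie in $\cD(B(x,3r))$. Moreover
\[
\|\eta_1\|_*^2=i\langle\eta_1,L(X)\eta\rangle+\langle\eta_1,L(X)\Theta\eta\rangle+\langle\eta_1,L(X')\eta\rangle .
\]
So \eqref{eq:form} yields $\|L(X)\eta\|_*\le C|X|(\|\eta\|_*+\|\Theta\eta\|_*)$. The same argument applies to each $\Theta^j\eta$, since these vectors lie in $\cD(B(x,\rho))$ for every $\rho>2r$.

For $\Lambda\geq1$ define $\|\eta\|_m=\max_{j\le m}\Lambda^{-j}\|\Theta^j\eta\|_*$. From
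\[
\Theta^jL(X)=L(X)\Theta^j+jL(X')\Theta^{j-1}+\tbinom j2L(X'')\Theta^{j-2}
\]
we get
\begin{equation}\label{eq:step}
\|L(X)\eta\|_{m-1}\le C|X|\Lambda\|\eta\|_m,\qquad1\le m\le\Lambda .
\end{equation}

Let $\chi$ be a smooth even probability density supported in $[-1,1]$, let $\widehat\chi(E)=\int\chi(s)e^{isE}ds$, and put
\[
\xi_n=\widehat\chi(\delta rP_0/2n)^{2n}\,\xi .
\]
This is an average of time translates of $\xi$ by at most $\delta r$, so $\xi_n\in\cD(B(x,(1+\delta)r))$. The spectral theorem gives $\xi_n\to\xi$. Since $|\widehat\chi|\le1$ and $E\widehat\chi(E)$ is bounded, $\|\xi_n\|_{2n}\le\|\xi\|_*$ for $\Lambda=Cn/\delta\geq2n$. Now iterate \eqref{eq:local} and \eqref{eq:step}.
\end{proof}

\begin{lemma}\label{lem:speed}
Each $L(X)$ is essentially self-adjoint on every $\cD_{\mathbb C}(O)$. We denote its closure by the same symbol; then $L(X_D)=K_D$ for $D\in\mathfrak D$. There is $c>0$, depending only on $d$, such that for $|X|_{x,r}\le c$,
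\begin{equation}\label{eq:speed}
e^{iL(X)}H(B(x,r))\subset H\big(B(x,(1+|X|_{x,r}/c)\,r)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $B(x,3r)\subset O$, $\xi\in\cD(B(x,r))$ and $0<|X|_{x,r}\le c$. Use Lemma \ref{lem:words} with $\delta=|X|_{x,r}/2c$, and let $E_n(z)=\sum_{k<n}z^k/k!$. Let $\widetilde L$ be any self-adjoint extension of $L(X)|_{\cD_{\mathbb C}(O)}$, possibly in a larger Hilbert space. For small enough $c$,
\[
\|e^{i\widetilde L}\xi_n-E_n(iL(X))\xi_n\|\le\frac{\|L(X)^n\xi_n\|}{n!}\le2^{-n}\|\xi\|_* .
\]
Therefore
\begin{equation}\label{eq:taylor}
e^{i\widetilde L}\xi=\lim_nE_n(iL(X))\xi_n\in H(B(x,(1+2\delta)r)).
\end{equation}

For an arbitrary $X$, apply this to $\pm tX$ with $t$ small. The restriction of $L(X)\oplus(-L(X))$ has equal deficiency indices. By \eqref{eq:taylor}, all its self-adjoint extensions generate the same unitary group on a total set for small $t$, so they coincide. Hence it is essentially self-adjoint, and so is the restriction of $L(X)$. Taking $O\Subset D$ identifies the closure of $L(X_D)$ with $K_D$. Finally, \eqref{eq:taylor} gives \eqref{eq:speed}.
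\end{proof}

\subsection{Geometric modular action}

\begin{proposition}\label{prop:geom}
Let $D$ be any double cone and let $\phi_t$ be the flow of $X_D$. For every open $O\subset D$,
\[
\Delta_D^{-it}\cA(O)\Delta_D^{it}=\cA(\phi_tO).
\]
\end{proposition}

\begin{proof}
By Lorentz covariance we may assume that $D$ is a ball, and use Section \ref{sec:gen} for the class of balls. Let $X=X_D$ and $x\in\overline D$, and regard $X(x)$ as a constant vector field. With a constant depending only on $D$,
\[
|X-X(x)|_{x',\rho}\le C\qquad\text{whenever }|x'-x|\le\rho\le1 .
\]
All the generators are essentially self-adjoint on $\cD$, so Trotter's formula gives
\[
e^{i\tau K_D}=\lim_m\Big(e^{i\frac\tau mL(X-X(x))}\,U\big(\tfrac\tau mX(x)\big)\Big)^m .
\]
Apply the right side to $H(B(x,r))$, with $r\le\frac12$ and $|\tau|\le c'r$ for a small constant $c'$. Each translation moves the centre of the ball, which stays within distance $r$ of $x$. By \eqref{eq:speed}, each of the other factors multiplies the radius by at most $1+C|\tau|/m$. Hence
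\[
e^{i\tau K_D}H(B(x,r))\subset H\big(B(x+\tau X(x),e^{C|\tau|}r)\big).
\]
Since $|x+\tau X(x)-\phi_\tau x|\le C\tau^2\le Cc'|\tau|r$, we may replace the centre by $\phi_\tau x$ after increasing $C$. Iteration then yields, for every $t$,
\[
\Delta_D^{-it}H(B(x,r))\subset H\big(B(\phi_tx,e^{C|t|}r)\big)\qquad\text{if }e^{C|t|}r\le\tfrac12 .
\]

Cover $O$ by balls $B(x,r)\subset O$ so small that the balls on the right lie in $\phi_tO$. Let $a\in\cA(B(x,r))$ be self-adjoint. Then $\Delta_D^{-it}a\Delta_D^{it}$ belongs to $\cA(D)$ and maps $\Omega$ into $H(\phi_tO)$. By Lemma \ref{lem:alg}, it belongs to $\cA(\phi_tO)$. Additivity gives one inclusion, and reversing $t$ gives the other.
\end{proof}

\subsection{The representation of the conformal group}

\begin{lemma}\label{lem:all}
The functionals $\lambda_e$ of Proposition \ref{prop:linear} are restrictions of one linear functional on $\fg$.
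\end{lemma}

\begin{proof}
After a translation we may assume $O\Subset V_+$. The set of $a\in V_+$ with $O\Subset D_0(a)$ is open and convex. Let $a$, $a'$ belong to it, with $a'-a\in V_+$. By Proposition \ref{prop:geom} and \eqref{eq:Dxa}, Lemma \ref{lem:std}(c) applies to the subspaces $H(D_0(a+s(a'-a)))$, $s\ge0$. So $a\mapsto F_\zeta(D_0(a))$ is affine on timelike segments.

In coordinates given by a basis of timelike vectors, this function is locally affine in each variable, and thus locally a polynomial. Its Hessian vanishes on all timelike vectors, so the function is affine. On the other hand, for small $s>0$,
\[
F_\zeta(D_0(se))=2\pi\lambda_e(\sd)+s\lambda_e(\sk_e).
\]
Hence $\lambda_e(\sd)$ is independent of $e$, and $\lambda_e(\sk_e)$ is the restriction of a linear function of $e$.
\end{proof}

Section \ref{sec:gen} now applies with $\fv=\fg$, and we can prove our main result.

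\begin{theorem}\label{thm:main}
Let $\cA$ be an additive, local, Poincar\'e covariant net on $\RR^d$, $d\ge2$, with positive energy, a cyclic vacuum and the Bisognano--Wichmann property for wedges. The following are equivalent:
\begin{enumerate}
\item[(a)] $\cA$ is conformal;
\item[(b)] the vacuum is Markov on light cones;
\item[(c)] the modular Hamiltonians of double cones satisfy the mean value identity.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions \ref{prop:CtoM} and \ref{prop:MtoMV} give (a)$\Rightarrow$(b)$\Rightarrow$(c). Assume (c).

\emph{Commutation relations.} Let $D'\Subset D$ be double cones. By Proposition \ref{prop:geom}, $e^{itK_D}K_{D'}e^{-itK_D}=K_{\phi_tD'}$. Also $X_{\phi_tD'}=\operatorname{Ad}(\exp tX_D)X_{D'}$. For $\xi,\eta\in\cD$ we therefore have
\[
\big\langle L(\operatorname{Ad}(\exp tX_D)X_{D'})\eta,\,e^{itK_D}\xi\big\rangle=\big\langle\eta,\,e^{itK_D}L(X_{D'})\xi\big\rangle .
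\]
Differentiating at $t=0$ gives $L([X_D,X_{D'}])=i[L(X_D),L(X_{D'})]$ on $\cD$. Both $D$ and $D'$ range over open families, so $iL$ is a representation of $\fg$ on $\cD$.

\emph{Integration.} Extend $L$ complex linearly; \eqref{eq:words} persists with a larger $C$. Let $X,Y\in\fg$ have norm $|\cdot|_{0,1}$ at most $\varepsilon$. For small $\varepsilon$, the Campbell--Hausdorff series $Z(z)=\log(\exp zX\exp zY)$ is holomorphic near the disc $|z|\le2$, where its norm is at most $C\varepsilon$. Take $\xi\in\cD(B(0,1))$, and let $\xi_n$ be given by Lemma \ref{lem:words} with $\delta=\frac12$. The holomorphic function
\[
\Psi_n(z)=E_n(iL(zX))E_n(iL(zY))\xi_n-E_n(iL(Z(z)))\xi_n
\]
vanishes to order $n$ at $0$, because $iL$ is a representation. By \eqref{eq:words}, it is bounded on the disc by $2e^{Cn\varepsilon}\|\xi\|_*$. The Schwarz lemma gives
\[
\|\Psi_n(1)\|\le2^{1-n}e^{Cn\varepsilon}\|\xi\|_* .
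\]
Again by \eqref{eq:words}, replacing each Taylor polynomial in $\Psi_n(1)$ by the corresponding unitary causes an error of at most $(C\varepsilon)^ne^{Cn\varepsilon}\|\xi\|_*$. For small $\varepsilon$ both bounds tend to zero, so
\[
e^{iL(X)}e^{iL(Y)}=e^{iL(Z(1))}.
\]
Thus $\exp X\mapsto e^{iL(X)}$ is a local homomorphism. It extends to a unitary representation $U$ of the simply connected group $\mathbf G$. This representation is strongly continuous, since its one-parameter subgroups are. By Lemma \ref{lem:speed}, it extends the given one and satisfies Definition \ref{def:conf}(ii).

\emph{Covariance.} Given a bounded open $O$, choose a basis $X_{D_j}$ of $\fg$ with all $D_j\Supset O$. Every $g$ near the identity is a product of elements $\exp t_jX_{D_j}$ with small $t_j$. Proposition \ref{prop:geom} then gives $U(g)\cA(O)U(g)^*=\cA(gO)$. Compactness of the path and additivity yield Definition \ref{def:conf}(i).
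\end{proof}

\subsection{Relative entropy and strong superadditivity}

We finally state a converse to the saturation results of \cite{CTT1,MTW,DMMR} in terms of states. Suppose that von Neumann algebras $\cA_x(f)$ are assigned to the cuts of every future and past light cone. We require only that they decrease in $f$ and that, for round cuts, they equal the double cone algebras.

We consider excitations produced by a local interaction with a qubit. Let $\varphi$ be the product of the vacuum state and a faithful state on $M_2(\mathbb C)$. Let $u\in\cA(O)\otimes M_2(\mathbb C)$ be unitary, where $O\Subset D_x(se_0)$, and likewise for past cones. For $f\le s$ put
\[
S_f(u)=S_{\cA_x(f)\otimes M_2(\mathbb C)}\big(\varphi(u^*\cdot u)\,\|\,\varphi\big).
\]

\begin{corollary}\label{cor:entropy}
If all these relative entropies satisfy
\begin{equation}\label{eq:sat}
S_{f_1}(u)+S_{f_2}(u)=S_{\max(f_1,f_2)}(u)+S_{\min(f_1,f_2)}(u),
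\end{equation}
then $\cA$ is conformal. In particular, if the mass operator has a nonzero eigenvalue, then \eqref{eq:markov} fails for every system of cuts on some light cone, and \eqref{eq:sat} fails for every choice of algebras.
\end{corollary}

\begin{proof}
Let the qubit state be diagonal with eigenvalues $p_1,p_2$, and let $\Phi$ be the standard vector representing $\varphi$. Suppose that the entries $u_{ij}$ are norm smooth under the Poincar\'e group. The relative entropy of an inner unitary excitation is the expectation of the modular Hamiltonian of $\Phi$ in $u\Phi$. Hence
\[
S_f(u)=\sum_{i,j}p_j\langle u_{ij}\Omega,K_fu_{ij}\Omega\rangle+\text{a finite term independent of }f,
\]
where $K_f$ belongs to $H_x(f)=\overline{\cA_x(f)_{\rm sa}\Omega}$.

Take $u=\exp i\varepsilon(a\otimes e_{12}+a^*\otimes e_{21})$ with $a\in\cA(O)$ smooth, and let $Z$ be the operator in \eqref{eq:markov}. We have $K_f\Omega=0$, and Lemma \ref{lem:std}(a) controls the remainder of the expansion in $\varepsilon$. At order $\varepsilon^2$, equation \eqref{eq:sat} gives
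\[
p_2\langle a\Omega,Za\Omega\rangle+p_1\langle a^*\Omega,Za^*\Omega\rangle=0 .
\]
Varying $p_1$ shows that $\langle a\Omega,Za\Omega\rangle=0$. The vectors $a\Omega$ form a dense complex subspace, so the symmetric operator $Z$ vanishes on it, and hence on $\cD(O)$. Theorem \ref{thm:main} applies.

In a conformal net, dilations rescale the mass operator. The dilates of an eigenvector with nonzero eigenvalue would be mutually orthogonal, contradicting strong continuity.
\end{proof}

\section{Outlook}

Theorem \ref{thm:main} characterizes conformal invariance by an identity between operators. Three questions lie beyond it.

First, the $c$-, $F$- and $a$-theorems concern numerical functions built from the vacuum entropy. We have not shown that constancy of such a function implies \eqref{eq:mean}. That implication would show that an entropic function which does not run belongs to a conformal theory.

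Second, for a conformal net Proposition \ref{prop:CtoM} constructs a Markov system of real subspaces. It does not assert that these come from the algebras of the regions bounded by the cuts. The arguments of \cite{CTT1} indicate that this holds in the presence of a stress-energy tensor, and it would be useful to know the exact algebraic condition.

Third, one may return to the curved spacetimes which motivate \cite{DMMR}. Our proof rests on matching the data at future and past null infinity. It is natural to ask whether, on an asymptotically flat spacetime, a state which is Markov on all light cones forces the metric to be conformally flat.

\appendix

\section{Inclusions of standard subspaces}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:std}]
(a) Since $S_1\subset S_H$, we have $\Delta_H\le\Delta_1$ as closed forms. Hence $(\Delta_1+s)^{-1}\le(\Delta_H+s)^{-1}$ for $s\ge0$. For $t>0$, the spectral theorem gives
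\[
\|1_{K_1<-t}\,\zeta\|\le e^{-t/2}\|S_1\zeta\| .
\]
Split $\zeta$ according to whether $K_H>t/2$, and use $\Delta_1^{-1}\le\Delta_H^{-1}$ on the part where $K_H\le t/2$. This gives
\[
\|1_{K_1>t}\,\zeta\|\le\|1_{K_H>t/2}\,\zeta\|+e^{-t/4}\|\zeta\| .
\]
Integrating the squares against $2t\,dt$ proves that $\zeta\in\Dom K_1$, with the stated bound. The lower bound on the expectation value follows from $K_1\ge1-\Delta_1$. The upper bound follows from
\begin{equation}\label{eq:log}
-\log\Delta=\int_0^\infty\big((\Delta+s)^{-1}-(1+s)^{-1}\big)\,ds .
\end{equation}
The last assertion follows by differentiating $\Delta_1^{-it}\zeta\in H_1$.

(b) The forms $\|S_n\cdot\|^2$ decrease, and the union of their domains is a core for $S_H$. So $\Delta_n\to\Delta_H$ in the strong resolvent sense \cite{Si}. Apply monotone convergence in \eqref{eq:log}.

(c) By Theorem \ref{thm:hsmi}(i), $H_s=e^{\pm isA}H_0$. By (a), $\zeta\in\Dom K_s$ for $s\in[0,1]$. For $\eta$ in the dense domain of \eqref{eq:Ks}, the function $\langle\eta,K_s\zeta\rangle=\langle K_s\eta,\zeta\rangle$ is affine in $s$.
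\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:alg}]
Choose self-adjoint $a_n\in\mathcal N$ with $a_n\Omega\to a\Omega$. Then $a_n\xi\to a\xi$ for all $\xi$ in the dense space $\mathcal M'\Omega$. For such $\xi,\eta$ and for $b\in\mathcal N'$,
\[
\langle a\xi,b\eta\rangle=\lim_n\langle a_n\xi,b\eta\rangle=\lim_n\langle\xi,ba_n\eta\rangle=\langle\xi,ba\eta\rangle .
\]
Thus $a\in\mathcal N''=\mathcal N$.
\end{proof}

\end{document}
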